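\documentclass[12pt]{article}
\usepackage{a4,amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tZ}{\widetilde{Z}}

\begin{document}

\title{The size of the body of densities in large permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The body of possible densities of indecomposable permutations of order at most $q$ is known to have an interior point, and so is the analogous body for Lyndon permutations. We show that both have volume $2^{-(1+o(1))\,q!\,q\log_2^2q}$. We also show that the largest ball in the former has radius between $q^{-(1/4+o(1))q^2}$ and $q^{-(1/8-o(1))q^2}$. The same bounds hold for the body of all densities inside the algebraic variety that it spans.
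\end{abstract}

\section{Introduction}

A large discrete structure is often accessible only through small random samples, so it matters which distributions of samples can occur. For graphs, Erd\H os, Lov\'asz and Spencer~\cite{ELS} proved that the limit densities of the non-trivial connected graphs of bounded order fill a set with an interior point. For permutations, the question is best phrased in terms of the limit objects introduced in~\cite{HKMRS}, the permutons; see~\cite{BFW} for a recent survey.

Let $F^q$ be the set of vectors formed by the densities of all permutations of order at most $q$ in a permuton. Even its two-dimensional projections are complicated~\cite{KKRW}. Let $T^q$ and $L^q$ be its projections to the non-trivial indecomposable permutations and to the non-trivial Lyndon permutations, respectively (see Section~\ref{sec:prelim} for definitions). Glebov, Hoppen, Klimo\v sov\'a, Kohayakawa, Kr\'al' and Liu~\cite{GHKKKL} proved that $T^q$ contains a ball. Garbe, Kr\'al', Malekshahian and Penaguiao~\cite{GKMP} extended this to $L^q$, as conjectured by Borga and Penaguiao~\cite{BP}. No further coordinate can be added, since every density is a polynomial in the Lyndon densities~\cite{Var,GKMP}.

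These results settle the dimension of the bodies, which is $(1+o(1))q!$, but they give no estimate of their size. Our first result determines the logarithm of the volume asymptotically. Throughout, $\log$ is the binary logarithm and $q$ tends to infinity.

\begin{theorem}\label{thm:volume}
Each of the sets $T^q$ and $L^q$ has volume $2^{-(1+o(1))\,q!\,q\log^2q}$.
\end{theorem}

A ball of this volume has radius $q^{-(1+o(1))q\log q}$. Our second result shows that the largest ball that fits inside is far smaller. Let $\varepsilon(T^q)$ be the largest radius of a Euclidean ball contained in $T^q$. To treat all densities at once, let $V^q$ be the set of real vectors that satisfy every polynomial identity valid on $F^q$. Let $\varepsilon(F^q)$ be the supremum of those $\varepsilon$ for which $B(\mathbf w,\varepsilon)\cap V^q\subseteq F^q$ for some $\mathbf w\in F^q$.

\begin{theorem}\label{thm:ball}
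Both $\varepsilon=\varepsilon(T^q)$ and $\varepsilon=\varepsilon(F^q)$ satisfy
\[q^{-(1/4+o(1))q^2}\le\varepsilon\le q^{-(1/8-o(1))q^2}.\]
\end{theorem}

The constant in the exponent of Theorem~\ref{thm:volume} is exact. In Theorem~\ref{thm:ball} we determine it only within a factor of two, and its value remains open.

Roughly speaking, varying $q!$ densities independently requires $q!$ distinguishable places in a permuton. The choice of a place has to be passed from one sampled point to all the others along a binary tree, and each level of the tree costs a factor of about $1/q!$. Most permutations allow a tree of average depth about $\log q$, and these govern the volume. A few force linear depth, and these govern the radius.

The use of direct sums and Jacobians follows~\cite{ELS,GHKKKL,GKMP}, and the Hopf algebra approach to patterns is due to Vargas~\cite{Var}. Our main construction rests on the cancellation of retraced paths known from Chen's iterated integrals~\cite{Chen}.

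\section{Preliminaries}\label{sec:prelim}

We assume that $q$ is large. We fix a real $0<\eta<1/10$, on which implicit constants may depend. The \emph{weight} of a linear combination is the sum of the absolute values of its coefficients.

\subsection{Permutations}

We identify a permutation $\sigma$ of order $|\sigma|=n$ with its set of points $(i,\sigma(i))$, and call the two coordinates the \emph{position} and the \emph{value}. We say that $\sigma$ is \emph{non-trivial} if $n\ge2$. The permutation induced by a set $I$ of points is denoted by $\sigma|_I$. The \emph{direct sum} $\sigma\oplus\tau$ places $\tau$ to the right of and above $\sigma$, and the \emph{skew sum} $\sigma\ominus\tau$ places it to the right and below.

A permutation is \emph{indecomposable} if it is not a direct sum of two non-empty permutations. Every permutation is uniquely a direct sum of indecomposable \emph{blocks}. Having ordered the indecomposable permutations linearly, we call $\sigma$ \emph{Lyndon} if the word formed by its blocks is lexicographically smaller than each of its proper suffixes. In particular, indecomposable permutations are Lyndon. Since
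\begin{equation}\label{eq:binom}
\sum_{m=1}^{q-1}\binom qm^{-1}=O(1/q),
\end{equation}
only $O(q!/q)$ permutations of order $q$ are decomposable. So $T^q$ and $L^q$ have $q!+O(q!/q)$ coordinates.

The directed multigraph $G_\sigma$ has the points of $\sigma$ as vertices. An \emph{$x$-edge} leads from each point to the point with the next position, and a \emph{$y$-edge} to the point with the next value. A \emph{run} of a set $S$ of points is a maximal path in $S$, possibly a single vertex, formed by edges of one kind. Let $R(S)$ be the total number of runs of both kinds. Then $S$ spans $2|S|-R(S)$ edges.

\begin{observation}\label{obs:typical}
There exist $\gamma,\delta>0$, depending only on $\eta$, such that all but $O(q!/q)$ permutations of order $q$ satisfy the following for every set $S$ of points.
\begin{itemize}
\item[(a)] If $|S|\le\delta q$, then $R(S)\ge(1-\eta)|S|$, i.e., $S$ spans at most $(1+\eta)|S|$ edges.
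\item[(b)] If $\delta q\le|S|\le(1-\delta)q$, then $R(S)\ge\gamma q$.
\end{itemize}
\end{observation}

\begin{proof}
A set of $s$ positions and a set of $s$ values with $j$ runs in total can be chosen in at most $4^s\binom{2q}j\le4^s(q/s)^j(2s)^j/j!$ ways. A random permutation maps the one onto the other with probability $\binom qs^{-1}\le(s/q)^s$. So (a) fails for a set of size $s$ with probability at most $30^s(s/q)^{\max\{1,\eta s\}}$. The sum over $s\le\delta q$ is $O(1/q)$ if $30\delta^{\eta/2}\le1/2$.

For (b), choose $\gamma$ so that at most $2^{\delta q/4}$ subsets of $[q]$ are unions of at most $\gamma q$ intervals, and use $\binom qs\ge2^{\delta q}$.
\end{proof}

We call the permutations satisfying (a) and (b) \emph{typical}.

\subsection{Permutation limits}

A \emph{permuton} $\Phi$ is a Borel probability measure on $[0,1]^2$ with uniform marginals. The \emph{density} $t(\sigma,\Phi)$ is the probability that $|\sigma|$ independent $\Phi$-random points induce $\sigma$.

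Let $\cA$ be the real algebra spanned by the permutations, graded by order, with the direct sum as its product and the empty permutation as its unit $1$. \emph{Terms of total degree above $q$ are always discarded.} We use the $\ell_1$-norm, which is submultiplicative. The operators $N$ and $c^N$ multiply the part of degree $n$ by $n$ and by $c^n$, respectively. If $g$ has constant term $1$ and homogeneous parts of norm at most one, then the part of $g^{-1}$ of degree $n$ has norm at most $2^n$.

The coproduct $\Delta\sigma=\sum_I\sigma|_I\otimes\sigma|_{I^c}$ makes $\cA$ a truncated graded connected cocommutative Hopf algebra. An element $P$ is \emph{primitive} if $\Delta P=P\otimes1+1\otimes P$. An element $g$ with constant term $1$ is \emph{group-like} if $\Delta g=g\otimes g$. We use the following standard facts about such algebras~\cite{PR,Reu}. The primitive elements form a Lie algebra, the group-like elements form a group, and the power series $\exp$ and $\ln$ are inverse bijections between them. Let $\cS$ be the antipode. The \emph{Dynkin operator} $\cD$ is the convolution of $\cS$ and $N$; in $\cA$ it is given by
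\[\cD\sigma=\sum_I|I^c|\,\cS(\sigma|_I)\,\sigma|_{I^c}.\]
Its values are primitive, $\cD P=NP$ for primitive $P$, and $\cD g=g^{-1}Ng$ for group-like $g$.

Since $\cS\sigma$ is an alternating sum over ordered set partitions, $\|\cD\sigma\|\le q^{O(q)}$. For indecomposable $\sigma$, the formula above gives
\begin{equation}\label{eq:lift}
\cD\sigma/|\sigma|=\sigma+\text{a combination of decomposable permutations}.
\end{equation}

\begin{observation}\label{obs:onto}
The coefficients of a primitive element at the Lyndon permutations can be prescribed arbitrarily.
\end{observation}

\begin{proof}
The standard bracketing of a Lyndon word equals the word plus a combination of lexicographically larger rearrangements of it~\cite[Theorem~5.1]{Reu}. Substitute the elements~\eqref{eq:lift} for the letters. The result is primitive, and all additional terms have more blocks. So we obtain a triangular system.
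\end{proof}

By a \emph{measure} we mean a finite signed Borel measure on a bounded part of the plane whose total variation has atomless marginals. For a measure $\mu$, put
\[Z(\mu)=\sum_{n=0}^qZ_n(\mu),\qquad Z_n(\mu)=\frac1{n!}\int\pi(p_1,\dots,p_n)\,\mathrm d\mu^n,\]
where $\pi(p_1,\dots,p_n)$ is the permutation induced by the points. The element $Z(\mu)$ is group-like and has norm at most $e^{\|\mu\|}$. Placing $\mu'$ to the right of and above $\mu$ gives a measure with series $Z(\mu)Z(\mu')$.

The coefficient of $\sigma$ in $Z(\Phi)$ is $t(\sigma,\Phi)/|\sigma|!$. A non-negative measure of mass one has the same series as a permuton, obtained by applying the marginal distribution functions to the coordinates.

\subsection{Polynomial maps}

By Lagrange interpolation, each coefficient of a univariate polynomial of degree at most $q$ is a combination of weight $2^{O(q)}$ of its values at $0,1/q,\dots,1$.

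\begin{observation}\label{obs:open}
There is a constant $C$ with the following property. Let $K\ge2^q$, and let $\Psi$ be a polynomial map of degree at most $q$ between finite-dimensional normed spaces with $\Psi(0)=0$. Suppose that $\|\Psi\|\le K$ on the unit ball and that $\Psi'(0)$ has a right inverse $\Lambda$ of norm at most $K$. If $\rho\le K^{-C}$ and $\|y\|\le\rho/(2K)$, then $y=\Psi(x)$ for some $x$ with $\|x\|\le\rho$.
\end{observation}

\begin{proof}
Interpolation along lines gives $\|\Psi(x)-\Psi'(0)x\|\le2^{O(q)}K\|x\|^2$ on the unit ball. So $x\mapsto\Lambda(y-\Psi(x)+\Psi'(0)x)$ maps the ball of radius $\rho$ to itself. It has a fixed point by Brouwer's theorem.
\end{proof}

\subsection{Constructions of measures}

A \emph{tree} is a rooted tree in which each vertex has at most two children, at most one \emph{$x$-child} and at most one \emph{$y$-child}. An \emph{$x$-chain} is a maximal sequence $v_1,\dots,v_m$ in which each vertex is the $x$-child of the previous one. Its \emph{head} is $v_1$. We define $y$-chains in the same way. As a part of the structure of a tree, the $x$-chains carry distinct labels from $[q]$, and so do the $y$-chains.

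Let $\cT$ be the set of trees with at most $q$ vertices, up to isomorphism. A tree with $m$ vertices has $m+1$ chains, so there are at most $4^mq^{m+1}$ such trees. A vertex $v$ of a tree $\Gamma$ and its descendants form a tree $\Gamma_v$, which inherits the labels. The trees $\Gamma_v$ are pairwise non-isomorphic, as any two differ in size or in labels.

We regard vertices as non-commuting variables and write $[a,b]=ab-ba$. The \emph{bracket} of a chain is $[\cdots[[v_1,v_2],v_3],\dots,v_m]$. Let $X_\Gamma$ and $Y_\Gamma$ be the products of the brackets of the $x$-chains and of the $y$-chains, in the order of their labels. Two orderings $X$ and $Y$ of a set, read as the orders of positions and of values, determine a permutation $\langle X,Y\rangle$. We extend this notation bilinearly and put
\[P_\Gamma=\langle X_\Gamma,Y_\Gamma\rangle.\]
A bracket vanishes if each monomial is replaced by the pair of its restrictions to two fixed complementary non-empty sets. Every partition of the vertices into two non-empty sets splits some chain. Hence $P_\Gamma$ is primitive.

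We now define words in the letters $\Gamma^{\pm1}$, $\Gamma\in\cT$, without performing any cancellations. Starting from the largest trees, put
\[W_\Gamma=U_\Gamma\,\Gamma\,U_\Gamma^{-1}.\]
Here $U_\Gamma$ is the product, in any fixed order, of the words $W_{\Gamma'}$ over those $\Gamma'\in\cT$ that have $\Gamma$ as the subtree at the $x$-child of the root. Let $W$ be the product of the words $W_\Gamma$ over the trees whose root has no $x$-child, sorted by the label of the $x$-chain of the root. Define $W'$ in the same way with $y$ in place of $x$.

The measure $\nu_\Gamma$ has density $\epsilon\epsilon'$ on $[i-1,i]\times[j-1,j]$ whenever the $i$-th letter of $W$ is $\Gamma^\epsilon$ and the $j$-th letter of $W'$ is $\Gamma^{\epsilon'}$. It is zero elsewhere. The letters $\Gamma^{\pm1}$ occur $2^{m-1}$ times in $W$, where $m$ is the number of vertices in the $x$-chain of the root, and similarly in $W'$. So $\|\nu_\Gamma\|\le2^{|\Gamma|}$. If $|\Gamma|\ge2$, then $\nu_\Gamma$ has total mass zero. We put
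\begin{equation}\label{eq:b}
b_\Gamma=\frac1{4q^2(8q)^{|\Gamma|}},\qquad\text{so that}\qquad\sum_{\Gamma\in\cT}b_\Gamma\|\nu_\Gamma\|\le\frac14.
\end{equation}

\begin{lemma}\label{lem:signed}
Consider $Z(\sum_\Gamma a_\Gamma\nu_\Gamma)$ as a polynomial in the variables $a_\Gamma$. Each of its monomials that contains $a_\Gamma$ is divisible by $\prod_{v\in\Gamma}a_{\Gamma_v}$, and the coefficient of this product is $P_\Gamma$.
\end{lemma}

\begin{proof}
Each $\nu_\Gamma$ is a product measure. So the integral of $\pi$ with respect to $\nu_{\Gamma_1}\times\dots\times\nu_{\Gamma_n}$ is $\langle X,Y\rangle$, where $X$ and $Y$ are obtained from $W$ and $W'$ as follows. Substitute $\exp(\sum_{i:\Gamma_i=\Gamma}e_i)$ for each letter $\Gamma$, and keep the terms that contain each of the non-commuting variables $e_1,\dots,e_n$ exactly once.

If $\Gamma$ is not among the $\Gamma_i$, then $W_\Gamma$ becomes $1$. If such a $\Gamma$ is the subtree at the $x$-child of the root of $\Gamma_i$, then all letters $\Gamma_i^{\pm1}$ lie in copies of $W_\Gamma^{\pm1}$. In this case $e_i$ disappears and $X=0$. The same applies to $y$-children, which proves the divisibility.

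Now let the $\Gamma_i$ be the subtrees of one tree $\Gamma$, and write $v$ for the variable of $\Gamma_v$. We ignore terms with a repeated variable. For an $x$-chain $v_1,\dots,v_m$, the word $W_{\Gamma_{v_i}}$ becomes $1+R_i$, where
\begin{equation}\label{eq:R}
R_1=v_1,\qquad R_{i+1}=(1+R_i)v_{i+1}(1-R_i)=v_{i+1}+[R_i,v_{i+1}].
\end{equation}
Here we used that every term of $R_i$ contains $v_i$. The part of $R_m$ containing all of $v_1,\dots,v_m$ is the bracket of the chain. Hence $X=X_\Gamma$, and likewise $Y=Y_\Gamma$.
\end{proof}

\section{Properties of the elements $P_\Gamma$}

In this section, we show that the elements $P_\Gamma$ span the primitive elements, and that deep trees are rarely needed. Put $k=\lceil\sqrt{\log q}\rceil$. A tree is \emph{heavy} if it has more than $q/k$ vertices, and \emph{light} otherwise. A vertex $v$ is heavy if $\Gamma_v$ is. An antichain of vertices contains fewer than $k$ heavy ones.

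\begin{lemma}\label{lem:span}
There is a family $\cF\subseteq\cT$ with the following properties.
\begin{itemize}
\item[(i)] For every permutation $\sigma$, the element $\cD\sigma$ is a combination of weight $q^{O(q)}$ of the elements $P_\Gamma$, $\Gamma\in\cF$.
\item[(ii)] For every $h\ge1$, at most $2^{O(kq)}q^{q-h}$ trees in $\cF$ have exactly $h$ heavy vertices.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\sigma$ and one of its points $p$. A \emph{state} consists of a tree rooted at $p$ on some of the points of $\sigma$, together with an expression $X\otimes Y$. The points outside the tree are \emph{free}. The factor $X$ is a product, in some order, of the free points and the brackets of the $x$-chains, and $Y$ is such a product for the $y$-chains. Chains are labelled $1,2,\dots$ from left to right. In the initial state, the tree is the single vertex $p$, and $X$ and $Y$ are the two orderings given by $\sigma$.

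We rewrite a state as a sum of states in rounds, which alternate between $X$ and $Y$. In a round for $X$, we treat the maximal products $M$ of consecutive brackets from right to left. If $c_1\cdots c_m$ is the maximal string of free points currently following $M$, we use
\[Mc_1\cdots c_m=c_1\cdots c_mM+\sum_{i=1}^mc_1\cdots c_{i-1}[M,c_i]c_{i+1}\cdots c_m.\]
By the Leibniz rule, $[M,c_i]$ is the sum of the products obtained by appending $c_i$ to one of the chains in $M$. In such a term we say that $c_i$ is \emph{absorbed}. It becomes a one-vertex $y$-chain at its current place in $Y$. Rounds for $Y$ are symmetric.

We stop after two consecutive rounds with no absorption. The state then has the form $X'X_\Gamma\otimes Y'Y_\Gamma$, where $X'$ and $Y'$ order the free points. A final term is determined by the round and the parent of each absorbed point, so there are $q^{O(q)}$ final terms. Let $\cF$ consist of the trees of the final terms with no free points, over all $\sigma$ and $p$.

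Let $\cD_p$ be the linear map that sends a pair of orderings, forming a permutation $\pi$, to $\sum_{I\not\ni p}\cS(\pi|_I)\pi|_{I^c}$. Then $\sum_p\cD_p=\cD$. For a final term, a set $I$ that meets $\Gamma$ splits a chain and contributes zero. The other sets contribute $\sum_I\cS(\tau|_I)\tau|_{I^c}P_\Gamma$, where $\tau=\langle X',Y'\rangle$. By the defining property of the antipode, this is zero unless $\tau$ is empty. This proves (i).

To prove (ii), follow one term through the process. Let $n_d$ be the number of points absorbed in round $d$, and put $n_0=1$. We need three properties.
\begin{itemize}
\item The points absorbed in one round form an antichain.
\item Chains never change their relative order, adjacent brackets stay adjacent, and a bracket at the right end stays there.
\item After round $d$, the factor just treated has at most $n_d+1$ gaps in which new chains can ever appear. These are the left end and the gaps following the products $M$ that absorbed a point.
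\end{itemize}

There are $2^{O(q)}$ choices for the tree without its labels. There are then at most $k^q$ choices for the order in which the heavy vertices are absorbed, since the candidates at each moment form an antichain. Every vertex other than the root heads exactly one chain. We next encode the relative order of the chains with heavy heads.

When a heavy vertex $v$ is absorbed in round $d$, its chain appears in one of the intervals into which the earlier chains with heavy heads divide the other factor. Call an interval \emph{active} if it receives this chain or a later chain with a heavy head. There are at most $n_{d-1}+1+k$ active intervals. Record the index $i_v$ of the chosen interval among the active ones, and two bits saying which of its two parts remain active. Together with four bits for the root, these data determine the order. We have
\[\sum_vi_v\le k\sum_dn_{d-1}+(k+1)q\le3kq,\]
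so there are $2^{O(kq)}$ possible records. Each of the at most $q-h$ remaining chains can be inserted in at most $q$ ways.
\end{proof}

The next lemma shows that almost all dimensions are covered by trees that are essentially as shallow as a binary tree can be.

\begin{lemma}\label{lem:shallow}
There is a set $\cG$ of $q!-O(q!/q)$ indecomposable permutations of order $q$, and for each $\sigma\in\cG$ a tree $\Gamma=\Gamma(\sigma)$ with $q$ vertices, such that
\[\sum_{v\in\Gamma}|\Gamma_v|\le(1+2\eta)q\log q\]
and the restrictions of the elements $P_{\Gamma(\sigma)}$ to the coordinates in $\cG$ are linearly independent.
\end{lemma}

\begin{proof}
Delete the first $x$-edge of $G_\sigma$ and run breadth-first search from the leftmost point, examining at each vertex the outgoing $x$-edge and then the outgoing $y$-edge. The set of unreached points is closed under taking in-neighbours. If it has $m\ge1$ elements, then it has positions $2,\dots,m+1$ and values $1,\dots,m$. By~\eqref{eq:binom}, this happens for $O(q!/q)$ permutations.

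Let $\cG$ consist of the typical indecomposable permutations in which all points are reached, and let $\Gamma(\sigma)$ be the search tree. Its chains are intervals of positions or of values, and we label them in increasing order.

The \emph{code} of a permutation is the list of the coordinate pairs of the reached points, in the order of discovery. We claim that $P_{\Gamma(\sigma)}$ is $\sigma$ plus a combination of permutations with lexicographically larger codes. This implies the independence.

The only monomial of a bracket that starts with the head is $v_1\cdots v_m$, and these monomials together give $\sigma$. Any other term $\tau$ arises by rearranging some chains within their intervals, so that the head of each rearranged chain gets a larger coordinate. Let $v$ be the first discovered head of a rearranged chain. All points discovered before $v$ keep both coordinates. The point $v$ keeps the coordinate through which it was discovered (its position, if it is the root), and its other coordinate increases. So the searches in $\sigma$ and $\tau$ agree until $v$ is discovered, and then $\tau$ has the larger entry. This proves the claim.

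Let $S_i$ be the set of vertices of depth at most $i$, and let $U_i$ be its complement. Then $\sum_v|\Gamma_v|=q+\sum_{i\ge0}|U_i|$. The set $S_{i+1}$ spans at least $2|S_i|-3$ edges. As long as $|S_{i+1}|\le\delta q$, Observation~\ref{obs:typical}(a) gives
\[|S_{i+1}|-4\ge\frac2{1+\eta}(|S_i|-4).\]
Since $|S_4|\ge5$, we have $|S_i|>\delta q$ after at most $\log q/\log\frac2{1+\eta}+O(1)$ steps.

With at most two exceptions, the first point of each run of $U_i$ lies in $S_{i+1}$. So $|U_{i+1}|\le|U_i|-R(U_i)/2+1$. By (b), the size of $U_i$ drops below $\delta q$ in $O(1)$ further steps. By (a), it then decreases geometrically until it is bounded, and it decreases by at least one in each remaining step. These later steps contribute $O(q)$ to the sum, and the bound follows.
\end{proof}

\section{Volume of the sets $T^q$ and $L^q$}

We start with the lower bound.

\begin{lemma}\label{lem:vol-lower}
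Both $T^q$ and $L^q$ have volume at least $2^{-(1+3\eta)q!\,q\log^2q}$.
\end{lemma}

\begin{proof}
Consider one of the two sets, and let $r$ be the number of its coordinates. By Lemma~\ref{lem:span}(i), the elements $P_\Gamma$ span all primitive elements. By Observation~\ref{obs:onto}, we can extend the trees from Lemma~\ref{lem:shallow} to a set $\cB$ such that the restrictions of $P_\Gamma$, $\Gamma\in\cB$, to the $r$ coordinates form a basis. Only $O(q!/q)$ trees are added, and each has at least two vertices. Put
\[\mu(u,s)=\sum_{\Gamma\in\cB}u_\Gamma b_\Gamma\nu_\Gamma+\sum_{\Gamma\notin\cB}b_\Gamma\nu_\Gamma+s\sum_{\Gamma\in\cT}b_\Gamma|\nu_\Gamma|.\]
Let $J(u,s)$ be the Jacobian determinant of the $r$ coordinates of $Z(\mu(u,s))$ with respect to $u$. It is a polynomial of degree at most $qr$.

Take $u=\mathbf1$ and $s=0$. By Lemma~\ref{lem:signed}, the derivative with respect to $u_\Gamma$ is $(\prod_vb_{\Gamma_v})P_\Gamma$ plus terms of higher degree. So the Jacobian matrix is block triangular. Since the elements $P_\Gamma$ have integer coefficients,
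\[|J(\mathbf1,0)|\ge\prod_{\Gamma\in\cB}\prod_{v\in\Gamma}b_{\Gamma_v}\ge2^{-(1+2\eta+o(1))q!\,q\log^2q}.\]
Here each added tree contributes a factor of at least $q^{-O(q^2)}$, and these factors together are $q^{-O(qr)}$, which is negligible.

By Chebyshev's bound on the growth of polynomials, there is $s\in[1,3]$ with $|J(\mathbf1,s)|\ge4^{-qr}|J(\mathbf1,0)|$. Fix this $s$, and let $M$ be the maximum of $|J(\cdot,s)|$ on $[0,1]^r$. By Markov's inequality for polynomials, the partial derivatives of $J(\cdot,s)$ are at most $2(qr)^2M$ in absolute value there. So $|J|\ge M/2$ on a subcube with side $1/(4q^2r^3)$. By B\'ezout's theorem, each point has at most $q^r$ preimages in this subcube. The image of the subcube therefore has volume at least $q^{-O(qr)}|J(\mathbf1,0)|$.

For $u\in[0,1]^r$, the measure $\mu(u,s)$ is non-negative. Its mass does not depend on $u$, and it is at most one by~\eqref{eq:b}. Normalizing the mass and passing to densities multiplies each coordinate by a constant that is at least one.
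\end{proof}

For the upper bound, we show that almost all densities are very close to polynomials in far fewer than $q!$ parameters. Let $\sigma$ have order $q$, and choose an independent $\Phi$-random point for each vertex of $G_\sigma$. Then $t(\sigma,\Phi)/q!$ is the probability that the first coordinate increases along every $x$-edge and the second along every $y$-edge.

For an edge $e$, let $I_e$ be the smallest dyadic interval containing the relevant coordinates of both its ends. Its length is $2^{-\ell_e}$, and we call $\ell_e$ the \emph{level} of $e$. For a vector $\ell$ of levels, let $\mathcal E_{\sigma,\ell}$ be the event that the coordinates increase as above and the levels are given by $\ell$. We write $\ell(E)=\sum_{e\in E}\ell_e$. For every forest $F$ in $G_\sigma$, ignoring directions,
\begin{equation}\label{eq:forest}
\Pr(\mathcal E_{\sigma,\ell})\le2^{-\ell(F)}.
\end{equation}
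Indeed, if we expose the points along $F$, each edge $e$ confines one coordinate of a new point to a given interval of length $2^{-\ell_e}$.

For a set $S$ of vertices and a set $A$ of edges inside $S$, let $\partial$ denote the set of edges that meet $S$ and are not in $A$. Put $B=(1-\eta)q\log q$.

\begin{lemma}\label{lem:dichotomy}
For every typical $\sigma$ and every $\ell$, one of the following holds.
\begin{itemize}
\item[(i)] There is a forest $F$ with $\ell(F)\ge(1-3\eta)q\log^2q$.
\item[(ii)] There are a set $S$ of at most $q/\log q$ vertices containing both ends of all edges of level above $B/2$, a set $A$ of edges inside $S$, a set $E\subseteq\partial$ with $\ell(E)\le B$, and a map $f:\partial\to E$, such that $\mathcal E_{\sigma,\ell}$ implies $I_e\supseteq I_{f(e)}$ for all $e\in\partial$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c=\lceil8\log q\rceil$, and let $S_0$ be the set of ends of the edges of level above $B/2$. If $S_0$ is empty, then (ii) holds with $S=\emptyset$. If $|S_0|\ge c/2$, then these edges contain a forest with at least $c/4$ edges, and (i) holds. So assume that $0<|S_0|<c/2$.

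Order the edges by level, breaking ties arbitrarily. We proceed as in Prim's algorithm, starting with $S=S_0$ and $A=\emptyset$. In step $j$, add the highest edge $e_j$ of $\partial$ to $A$ and add its ends to $S$. Time $j$ refers to the situation after $j$ steps.

A \emph{segment} is a maximal path in $(S,A)$, possibly a single vertex, formed by edges of one kind. At time $j$, there are $2|S|-j\le j+c$ segments. At most two edges of $\partial$ extend a given segment to a longer path of the same kind. The higher of them is its \emph{exit}. Let $E_j$ be the set of exits at time $j$.

Call time $j$ \emph{stable} if all edges of $\partial$ are lower than all edges of $A$, i.e., if $e_{j+1}$ is lower than $e_1,\dots,e_j$. Time $0$ is stable. At a stable time, take $e\in\partial$ and a segment that it extends, and let $f(e)$ be the exit of this segment. Along the path from $e$ to $f(e)$, consecutive edges have intersecting dyadic intervals, and all levels are at least $\ell_e$. Hence $I_e\supseteq I_{f(e)}$. Thus (ii) holds if $\ell(E_j)\le B$ at some stable time $j\le n$, where $n=\lfloor q/\log q\rfloor-c$. Suppose that this never happens.

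Let $\kappa_i$ be the least level among $e_1,\dots,e_i$. We claim that
\begin{equation}\label{eq:window}
\kappa_{j+1}+\dots+\kappa_{2j+c}\ge B\qquad\text{for every }j\le n.
\end{equation}
Let $j_0\le j$ be the last stable time, and let $f_1>\dots>f_m$ be the exits at time $j_0$. Note that $m\le j+c$. The lowest of $e_1,\dots,e_{j+1}$ is $e_{j_0+1}$, which is at least $f_1$. So $f_2,\dots,f_m$ are still in $\partial$ at time $j+1$. In each of the steps $j+2,\dots,j+i$, one of $f_2,\dots,f_i$ is available, so the chosen edge is at least $f_i$. Hence $\kappa_{j+i}\ge\ell_{f_i}$ for all $i\le m$, which gives~\eqref{eq:window}.

Applying~\eqref{eq:window} with $j=3c,7c,15c,\dots$, we get
\[\sum_{i=3c+1}^{2n+c}\kappa_i\ge(1-o(1))B\log q.\]
Let $F$ be the forest formed by those $e_j$, $j\le2n+c$, that add a new vertex to $S$. At time $j\le2n+c$, Observation~\ref{obs:typical}(a) gives $j\le(1+\eta)|S|$. So $F$ contains at least $(j-3c)/(1+\eta)$ of the first $j$ edges. Since the sequence $\kappa_i$ is non-increasing, summation by parts yields $\ell(F)\ge(1-o(1))B\log q/(1+\eta)$. This implies (i).
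\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Let $\sigma$ be typical, and write $t(\sigma,\Phi)/q!=\sum_\ell\Pr(\mathcal E_{\sigma,\ell})$. The vectors $\ell$ with an entry above $q^2$ contribute at most $2q2^{-q^2}$ in total. There are $q^{O(q)}$ other vectors. By~\eqref{eq:forest}, those satisfying (i) contribute at most $q^{O(q)}2^{-(1-3\eta)q\log^2q}$.

Consider one of the remaining vectors, and take $S$, $A$, $E$ and $f$ from (ii). Split $\mathcal E_{\sigma,\ell}$ according to the intervals $I_e$, $e\notin A$. This gives at most $2^{2q^3}$ events. Prescribing $I_e$ means that the tail of $e$ lies in the lower half of $I_e$ and the other end lies in the upper half. By independence, the probability of each event is a product of factors of two types.
\begin{itemize}
\item Each vertex outside $S$ contributes zero or the $\Phi$-measure of a dyadic rectangle with sides at least $2^{-B/2-1}$. There are $O(2^B)$ such rectangles.
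\item The set $S$ contributes the probability that its points satisfy the conditions imposed by $A$ and $\partial$. These conditions are determined by two pieces of data. The first consists of the kinds, levels and ends in $S$ of the edges of $A$ and $\partial$, together with $f$; up to isomorphism, there are $q^{O(|S|)}=2^{O(q)}$ possibilities. The second consists of the intervals $I_e$, $e\in E$; there are at most $2^B$ possibilities.
\end{itemize}
So, over all $\sigma$ and $\ell$ together, the factors come from a list of $2^{B+O(q)}=o(q!/q^4)$ functions of $\Phi$ with values in $[0,1]$.

Round these functions to multiples of $2^{-q^4}$. This divides the permutons into $2^{o(q!)}$ classes. Within a class, the density of each typical permutation varies by at most $2^{-(1-4\eta)q\log^2q}$. There are $(1-o(1))q!$ typical indecomposable permutations, and all other coordinates lie in $[0,1]$. Hence $T^q$ and $L^q$ have volume at most $2^{-(1-5\eta)q!\,q\log^2q}$. As $\eta$ can be arbitrarily small, this bound and Lemma~\ref{lem:vol-lower} prove the theorem.
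\end{proof}

\section{Balls in the sets $T^q$ and $F^q$}

The upper bound comes from permutations made of two arbitrary parts joined by a long decreasing sequence.

\begin{lemma}\label{lem:ball-upper}
We have $\varepsilon(T^q)\le q^{-(1/8-o(1))q^2}$.
\end{lemma}

\begin{proof}
Let $a=\lfloor q/4\rfloor$, $n=q-2a$ and $M=a!$, and let $\tau$ be the decreasing permutation of order $n$. As $\alpha$ and $\beta$ range over the permutations of order $a$, the permutations $\alpha\ominus\tau\ominus\beta$ are distinct and indecomposable. Their densities in $\Phi$ form an $M\times M$ matrix.

Let $K$ be the operator on $L^2(\Phi)$ whose kernel at $((x,y),(x',y'))$ is the indicator of $x<x'$ and $y>y'$. The entries of the matrix are $q!\int f_\alpha K^{n-1}g_\beta\,\mathrm d\Phi$. Here $f_\alpha(p)$ is the coefficient of $\alpha$ in the series of the part of $\Phi$ to the upper left of $p$, and $g_\beta(p)$ is defined likewise with the lower right. Both functions take values in $[0,1]$.

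Put $m=\lfloor M/q\rfloor$ and $h=\lceil\log m\rceil$. Split the kernel according to the smallest dyadic intervals $I\ni x,x'$ and $J\ni y,y'$. The part belonging to $(I,J)$ has rank at most one and norm at most $\Phi(I\times J)$. So the parts with both levels below $h$ have total trace norm at most $h^2$. The rest of the kernel has row and column integrals at most $2^{1-h}$, and so it has operator norm at most $2^{1-h}$. Hence $K=K_0+K_1$, where $K_0$ has rank at most $m$ and
\[\|K_1\|\le(h^2+2)/m=q^{-(1/4-o(1))q}.\]

The operator $K^{n-1}-K_1^{n-1}$ has rank at most $(n-1)m<M$. So, for every $\Phi$, the least singular value of our matrix is at most $q!M\|K_1\|^{n-1}\le q^{-(1/8-o(1))q^2}$. On the other hand, every ball of radius $\varepsilon$ contains a matrix with least singular value at least $\varepsilon/M$: increase all singular values of its centre by $\varepsilon/M$.
\end{proof}

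For the lower bound, we have to control long products in non-commutative algebras. We do this once, in a universal algebra of dimension only $2^{O(q)}$. Let $\cR$ be the free associative algebra with generators $\xi_\alpha$, $\alpha\in\mathbb Z_{\ge0}^2\setminus\{0\}$, where the degree of $\xi_\alpha$ is the sum $|\alpha|$ of the entries of $\alpha$. We again truncate above degree $q$ and use the $\ell_1$-norm. Let $\cR_+$ be the part of positive degree.

For $s=(s',s'')$, put $\bar s=s'+s''$ and $g(s)=1+\sum_\alpha s^\alpha\xi_\alpha$. We give $\cR$ the coproduct that makes every $g(s)$ group-like. The \emph{mass} of a sequence $\mathbf s=(s_1,\dots,s_n)$ in $[0,\infty)^2$ is $\sum_i\bar s_i$. We put
\[g_i=g(s_{i+1})\cdots g(s_n),\qquad y_i(\mathbf s)=g_{i-1}-g_i=(g(s_i)-1)g_i.\]
If the mass is at most one, then the homogeneous parts of each $g_i$ have norm at most one. The next proof uses the classical device of choosing a basis of maximal determinant.

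\begin{lemma}\label{lem:universal}
There is a sequence $\mathbf s$ of mass at most one such that every $y\in\cR_+$ is a combination of weight at most $2^{O(q^2)}\|y\|$ of the elements $y_i(\mathbf s)$.
\end{lemma}

\begin{proof}
Let $d=\dim\cR_+$ and $\theta=1/(qd)$. The monomial $\xi_{\alpha_1}\cdots\xi_{\alpha_m}$ is the coefficient of $s_1^{\alpha_1}\cdots s_m^{\alpha_m}$ in $y_1(s_1,\dots,s_m)$. Interpolate on $[0,\theta/(2q)]$ in each of the $2m$ variables. It follows that every $y\in\cR_+$ is a combination of weight $2^{O(q^2)}\|y\|$ of elements $y_1(\mathbf u)$, where the sequences $\mathbf u$ have mass at most $\theta$.

Prepending $\mathbf u$ to $\mathbf s$ keeps all the elements $y_i(\mathbf s)$ and adds, among others, the element $y_1(\mathbf u)g_0$. The latter elements span $\cR_+$, so the span can be enlarged until it is all of $\cR_+$. Multiplying a sequence by $c>0$ applies $c^N$ to each $y_i$. Hence the supremum $M$ of $|\det(y_{i_1}(\mathbf s),\dots,y_{i_d}(\mathbf s))|$ over sequences of mass at most one is positive. It is finite because the $y_i$ are bounded.

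Choose $\mathbf s$ and indices with determinant at least $M/2$ in absolute value. After prepending $\mathbf u$ of mass at most $\theta$, all determinants are at most $(1+\theta)^{qd}M\le eM$. By Cramer's rule, $y_1(\mathbf u)g_0$ is a combination of weight at most $2ed$ of the $y_i(\mathbf s)$. It remains to apply the first paragraph to $yg_0^{-1}$.
\end{proof}

We fix this sequence $\mathbf s=(s_1,\dots,s_n)$ for the rest of the paper.

We also need a gridded version of $\cA$. Divide the $x$-axis into \emph{columns}: one for each light letter of $W$, one for each maximal string of heavy letters, and one extra column on the right. Divide the $y$-axis into \emph{rows} in the same way using $W'$. A \emph{gridded permutation} records the permutation induced by a set of points together with the column and the row of each point.

In the product of two gridded permutations, or of two measures, the second factor is placed after the first within each column and within each row. With this product, the coproduct, the operator $\cD$ and the series of a measure are defined as before and have the same properties. We write $\tZ(\mu)$ for the gridded series. Forgetting the grid is a linear map $\phi$ of norm one. It respects degrees and coproducts, and $\phi\tZ(\mu)=Z(\mu)$.

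\begin{lemma}\label{lem:exact}
There is $\kappa\ge2^{-O(q^2)}$ with the following property. For every probability measure $\mu$ on the grid and every $h\in[q]$, there are non-negative measures $\mu_x$, $|x|\le\kappa$, of mass at most two such that
\[\tZ(\mu_x)=\tZ(\mu_0)\exp\bigl(x\,\cD\tZ_h(\mu)\bigr).\]
\end{lemma}

\begin{proof}
The map
\[\Psi(u)=\ln\bigl(g_0^{-1}g((1+u_1)s_1)\cdots g((1+u_n)s_n)\bigr)\]
takes values in the primitive elements of $\cR$. It is a polynomial of degree at most $q$, and it is bounded by $2^{O(q^2)}$ on the $\ell_1$-unit ball. Its derivative at zero with respect to $u_i$ is
\[g_i^{-1}\,g(s_i)^{-1}(Ng(s_i))\,g_i=\cD g_{i-1}-\cD g_i=\cD y_i.\]
Every primitive $P$ equals $\cD N^{-1}P$. So, by Lemma~\ref{lem:universal}, $\Psi'(0)$ has a right inverse of norm $2^{O(q^2)}$.

The element $\cD\xi_{(h,0)}$ is a homogeneous part of $g(1,0)^{-1}Ng(1,0)$, so it has norm $2^{O(q)}$. By Observation~\ref{obs:open}, for $|x|\le\kappa$ there is $u$ with $\|u\|\le1$ such that
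\[\prod_ig((1+u_i)s_i)=g_0\exp(x\,\cD\xi_{(h,0)}).\]
Apply the homomorphism that sends $g(s)$ to $\tZ(s'\mu)$. The left side becomes the series of a non-negative measure of mass at most two.
\end{proof}

The light parts of all trees will be supplied by the single measure
\[\lambda=\sum_{\Gamma\text{ light}}b_\Gamma\nu_\Gamma.\]
Only the heavy vertices need separate mass for each tree. For a heavy tree $\Gamma$, let $h(\Gamma)$ be the number of its heavy vertices. For a light tree, put $h(\Gamma)=|\Gamma|$.

\begin{lemma}\label{lem:heavy}
For every $\Gamma\in\cT$, there are a real $w_\Gamma\ge2^{-O(kq^2)}$ and a primitive element $Q_\Gamma$, which is a signed sum of at most $4^q$ gridded permutations of order $h(\Gamma)$, such that
\[\phi\bigl(\tZ(\lambda)Q_\Gamma\bigr)=w_\Gamma P_\Gamma+\text{terms of higher degree}.\]
\end{lemma}

\begin{proof}
If $\Gamma$ is light, let $Q_\Gamma$ be $P_\Gamma$ placed in the extra column and the extra row. The left side is then $Z(\lambda)P_\Gamma$, and we take $w_\Gamma=1$.

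Otherwise, let $Q_\Gamma$ be the coefficient of $\prod_va_v$ in $\tZ(\sum_va_v\nu_{\Gamma_v})$, where $v$ ranges over the heavy vertices. These measures share no column or row with $\lambda$. So the left side is the coefficient of $\prod_va_v$ in $Z(\lambda+\sum_va_v\nu_{\Gamma_v})$. Lemma~\ref{lem:signed} gives the identity with
\[w_\Gamma=\prod_{v\text{ light}}b_{\Gamma_v}\ge q^{-O(q^2/k)}\ge2^{-O(kq^2)}.\]

We compute $Q_\Gamma$ by the substitution from the proof of Lemma~\ref{lem:signed}, applied to each column separately. A maximal string of heavy letters of $W$ is a product of words $W_{\Gamma'}^{\pm1}$, where $\Gamma'$ is heavy and its root has no heavy $x$-child. Such a word becomes $1$ unless $\Gamma'=\Gamma_{v_m}$, where $v_1,\dots,v_m$ are the heavy vertices of an $x$-chain of $\Gamma$. In that case it becomes $1\pm R_m$, as in~\eqref{eq:R}.

Every term of $R_m$ contains $v_m$. So exactly one copy of this word contributes, and it contributes the bracket of $v_1,\dots,v_m$. There are $2^l$ copies, where $l$ is the number of light vertices of the chain. The same holds for rows, which gives the bound $4^q$. Each choice of copies yields a pair of products of brackets, with every bracket inside one column or row. The heavy vertices form a connected subtree, so the result is primitive for the same reason as $P_\Gamma$.
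\end{proof}

\begin{lemma}\label{lem:ball-lower}
There are a permuton $\Phi$ and $\rho\ge2^{-O(kq^2)}q^{-q^2/4}$ such that $Z(\Phi)\exp(P)$ is the series of a non-negative measure for every primitive $P\in\cA$ with $\|P\|\le\rho$.
\end{lemma}

\begin{proof}
Let $\tau$ be a gridded permutation of order $h$. For a non-empty set $I$ of its points, let $\mu_I$ be the uniform probability measure on small congruent squares around the points of $I$. By inclusion and exclusion,
\[\tau=\sum_I(-1)^{h-|I|}|I|^h\tZ_h(\mu_I).\]
Hence $Q_\Gamma=\cD Q_\Gamma/h(\Gamma)$ is a combination of weight $q^{O(q)}$ of at most $8^q$ elements $\cD\tZ_{h(\Gamma)}(\mu)$, where each $\mu$ is a probability measure.

List these elements for all $\Gamma\in\cF$ as $Q_1,Q_2,\dots$, and let $h_j$ be the degree of $Q_j$. The formula $\cD g=g^{-1}Ng$ gives $\|Q_j\|\le2^{h_j}$. There are only $q^{O(q/k)}$ light trees. So, by Lemma~\ref{lem:span}(ii), the number $m_h$ of listed elements of degree $h$ is at most $2^{O(kq)}q^{q-h}$.

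For each $j$, take the measures from Lemma~\ref{lem:exact}, multiply them by $1/(4qm_{h_j})$, and form the gridded product over all $j$. This gives non-negative measures of mass at most $1/2$ with series
\[C(x)=\prod_jC_j\exp(x_jQ_j).\]
Here each $C_j$ is the series of a fixed non-negative measure, and $x$ is any vector with $\|x\|\le\rho_0$, where
\begin{equation}\label{eq:rho}
\rho_0=\min_j\kappa\,(4qm_{h_j})^{-h_j}\ge2^{-O(kq^2)}\min_hq^{-h(q-h)}\ge2^{-O(kq^2)}q^{-q^2/4}.
\end{equation}
We regard $C(x)$ as a polynomial defined for all $x$.

Let $\lambda^+$ and $\lambda^-$ be the positive and the negative part of $\lambda$. Put
\[G(s,x)=\phi\bigl(\tZ(s'\lambda^++s''\lambda^-)\;\bar s^{\,N}C(x)\bigr),\qquad G(s)=G(s,0).\]
This element is group-like, and its part of each degree is homogeneous of that degree in $s$. If $s\in[0,\infty)^2$ and $\|x\|\le\rho_0$, then it is the series of a non-negative measure of mass at most $\bar s$. Write
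\[D_j(s)=G(s)^{-1}\frac{\partial G}{\partial x_j}(s,0)=\sum_{\alpha\ne0}s^\alpha D_{j,\alpha}.\]

We claim that each $P_\Gamma$, $\Gamma\in\cF$, is a combination of weight $2^{O(kq^2)}$ of the elements $D_{j,\alpha}$. We have $D_j(s)=\bar s^{\,h_j}E_j(s)$ for a polynomial $E_j$, and
\[E_j(1,-1)=Z(\lambda)^{-1}\phi\bigl(\tZ(\lambda)Q_j\bigr).\]
To recover a homogeneous part of $E_j$ from $D_j$, set $s'=1$ and multiply by the power series of $(1+s'')^{-h_j}$. This shows that each homogeneous part of $E_j(1,-1)$ is a combination of weight $2^{O(q)}$ of the $D_{j,\alpha}$. By Lemma~\ref{lem:heavy}, $w_\Gamma P_\Gamma$ is a homogeneous part of $Z(\lambda)^{-1}\phi(\tZ(\lambda)Q_\Gamma)$. The claim follows.

Now let $\mathbf x=(x^{(1)},\dots,x^{(n)})$, with the $\ell_1$-norm, and put
\[H(\mathbf x)=G(s_1,x^{(1)})\cdots G(s_n,x^{(n)}),\qquad\Psi(\mathbf x)=\ln\bigl(H(0)^{-1}H(\mathbf x)\bigr).\]
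The map $\Psi$ is a polynomial of degree at most $q$ with primitive values. On the unit ball we have $\|2^{-N}H(\mathbf x)\|\le e^2$, and so $\|\Psi\|\le2^{O(q^2)}$.

The derivative of $\Psi$ at zero with respect to $x^{(i)}_j$ is $H_i^{-1}D_j(s_i)H_i$, where $H_i=G(s_{i+1})\cdots G(s_n)$. Write
\[G(s)^{-1}z\,G(s)=z+\sum_{\alpha\ne0}s^\alpha A_\alpha z,\]
where the operator $A_\alpha$ raises degrees by $|\alpha|$. For each $j$, consider the degree-preserving linear map from $\cR_+$ to $\cA$ given by
\[\xi_{\alpha_1}\xi_{\alpha_2}\cdots\xi_{\alpha_m}\mapsto A_{\alpha_m}\cdots A_{\alpha_2}D_{j,\alpha_1}.\]
It sends $y_i(\mathbf s)$ to $H_i^{-1}D_j(s_i)H_i$, and it sends $\xi_\alpha$ to $D_{j,\alpha}$. By Lemma~\ref{lem:universal}, each $D_{j,\alpha}$ is therefore a combination of weight $2^{O(q^2)}$ of the partial derivatives of $\Psi$.

Combine this with the claim, Lemma~\ref{lem:span}(i) and the identity $P=\cD N^{-1}P$. We find that $\Psi'(0)$ has a right inverse of norm $2^{O(kq^2)}$. By Observation~\ref{obs:open} and~\eqref{eq:rho}, there is $\rho$ as in the statement such that every primitive $P$ with $\|P\|\le\rho$ satisfies $H(0)\exp(P)=H(\mathbf x)$ for some $\mathbf x$ with $\|\mathbf x\|\le\rho_0$. This is the series of a non-negative measure.

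Finally, the measure giving $H(0)$ has mass at most one. Multiplying on the left by the series of a fixed non-negative measure makes its mass exactly one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Identify a vector of densities with an element of $\cA$ by dividing the coordinate of $\sigma$ by $|\sigma|!$. Together with the change of norm, this changes distances by factors of at most $q^{O(q)}$. Let $\Phi$ and $\rho$ be as in Lemma~\ref{lem:ball-lower}.

Every element of $V^q$ is group-like and has coefficient one in degree one, since these are polynomial conditions valid on $F^q$. The elements with these two properties are exactly the elements $Z(\Phi)\exp(P)$, where $P$ is primitive and has no part of degree one. Such an element lies in $F^q$ if $\|P\|\le\rho$. A polynomial identity that holds for all small $P$ holds for all $P$, so all these elements lie in $V^q$.

If $g\in V^q$ is within distance $2^{-q-2}\rho$ of $Z(\Phi)$, then $\|\ln(Z(\Phi)^{-1}g)\|\le\rho$, and so $g\in F^q$. Since $k=o(\log q)$, we get
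\[\varepsilon(F^q)\ge q^{-(1/4+o(1))q^2}.\]

Next, let $g\in F^q$, and let $P=\sum_\sigma c_\sigma\cD\sigma/|\sigma|$, where $\sigma$ ranges over the non-trivial indecomposable permutations. Then $g\exp(P)\in V^q$ and $\|P\|\le q^{O(q)}\|c\|$. By~\eqref{eq:lift}, the coefficient of each such $\sigma$ in $g\exp(P)$ exceeds that in $g$ by exactly $c_\sigma$. Hence
\[\varepsilon(T^q)\ge q^{-O(q)}\min\{1,\varepsilon(F^q)\}.\]
The last two inequalities and Lemma~\ref{lem:ball-upper} give all four bounds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFW} J.~Borga, V.~F\'eray and P.~Winkler: \emph{Permutons}, arXiv:2611.12104.

\bibitem{BP} J.~Borga and R.~Penaguiao: \emph{The feasible region for consecutive patterns of permutations is a cycle polytope}, Algebr. Comb. 3 (2020), 1259--1281.

\bibitem{Chen} K.-T.~Chen: \emph{Integration of paths, geometric invariants and a generalized Baker--Hausdorff formula}, Ann. of Math. 65 (1957), 163--178.

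\bibitem{ELS} P.~Erd\H os, L.~Lov\'asz and J.~Spencer: \emph{Strong independence of graphcopy functions}, in: Graph Theory and Related Topics, Academic Press, 1979, 165--172.

\bibitem{GKMP} F.~Garbe, D.~Kr\'al', A.~Malekshahian and R.~Penaguiao: \emph{The dimension of the feasible region of pattern densities}, arXiv:2309.10203.

\bibitem{GHKKKL} R.~Glebov, C.~Hoppen, T.~Klimo\v sov\'a, Y.~Kohayakawa, D.~Kr\'al' and H.~Liu: \emph{Densities in large permutations and parameter testing}, European J. Combin. 60 (2017), 89--99.

\bibitem{HKMRS} C.~Hoppen, Y.~Kohayakawa, C.~G.~Moreira, B.~R\'ath and R.~M.~Sampaio: \emph{Limits of permutation sequences}, J. Combin. Theory Ser. B 103 (2013), 93--113.

\bibitem{KKRW} R.~Kenyon, D.~Kr\'al', C.~Radin and P.~Winkler: \emph{Permutations with fixed pattern densities}, Random Structures Algorithms 56 (2020), 220--250.

\bibitem{PR} F.~Patras and C.~Reutenauer: \emph{On Dynkin and Klyachko idempotents in graded bialgebras}, Adv. in Appl. Math. 28 (2002), 560--579.

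\bibitem{Reu} C.~Reutenauer: \emph{Free Lie Algebras}, Oxford University Press, 1993.

\bibitem{Var} Y.~Vargas: \emph{Hopf algebra of permutation pattern functions}, in: Proceedings of FPSAC 2014, Discrete Math. Theor. Comput. Sci. Proc., 2014.

\end{thebibliography}

\end{document}
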